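\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathcal S^n_o}
\newcommand{\En}{\mathcal E^n}
\newcommand{\LL}{{\rm L}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\begin{center}
{\Large\bf Orlicz-Legendre Ellipsoids via a Midpoint Inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 20pt

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract} A short proof is given of the theorem of Zou and Xiong that every star body has a unique Orlicz-Legendre ellipsoid. One inequality for a pair of ellipsoids yields existence and uniqueness in the same step. It also yields the continuity of these ellipsoids and their convergence to the L\"owner ellipsoid. The isotropic characterization and the volume inequalities are recovered as well.
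\end{minipage}
\end{center}

\vskip 25pt
\section{\bf Introduction}

The Legendre ellipsoid of a body in $\mathbb R^n$ records its second moments (see Milman and Pajor \cite{MP}), while the L\"owner ellipsoid is the smallest ellipsoid enclosing it. In their origin-centered versions, they are the cases $p=2$ and $p=\infty$ of a family studied by Bastero and Romance \cite{BR} and by Yu, Leng and Wu \cite{YLW}. This family is dual to the $L_p$ John ellipsoids of Lutwak, Yang and Zhang \cite{LYZ}. Zou and Xiong \cite{ZX1,ZX2} extended both families to the Orlicz setting.

Let $\Phi$ be the class of strictly increasing convex functions $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. For a star body $K$ with radial function $\rho_K$, let
\[dV_K^*=\frac{\rho_K^n}{nV(K)}\,dS,\]
where $V$ is volume and $S$ is Lebesgue measure on the sphere $S^{n-1}$. The central question of \cite{ZX2} is the following.

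\medskip
\noindent{\bf Problem $\tilde S_\varphi$.} \emph{Given a star body $K$ and $\varphi\in\Phi$, minimize $V(E)$ over the origin-symmetric ellipsoids $E$ that satisfy}
\[\varphi^{-1}\left(\int_{S^{n-1}}\varphi\Big(\frac{\rho_K}{\rho_E}\Big)\,dV_K^*\right)\le1.\]

The main theorem of \cite{ZX2} says that this problem has exactly one solution, the \emph{Orlicz-Legendre ellipsoid} $\LL_\varphi K$. The proof there solves an auxiliary problem by a coercivity estimate on ${\rm SL}(n)$, compactness, and Minkowski's determinant inequality. It then transfers the solution through two more problems by means of an Orlicz norm.

The shortest other route known to us is that of Lewis \cite{Lewis}. One checks that the constraint defines the unit ball of a norm on matrices, maximizes the determinant on this ball by compactness, and proves uniqueness by a second argument. Continuity in $K$ and $\varphi$ then remains to be proved. The recent treatment of the weighted $L_p$ problem by Li, Liu and Huang \cite{LLH} also has two stages: Blaschke selection for existence, and an isotropic characterization for uniqueness.

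The proof below has one stage. If $E$ and $F$ satisfy the constraint and $m$ is the infimum in Problem $\tilde S_\varphi$, we show that
\begin{equation}\label{key}
m\cosh\frac{\delta(E,F)}2\le\sqrt{V(E)V(F)},
\end{equation}
where $\delta(E,F)=\max|\log(\rho_E/\rho_F)|$. Thus minimizing sequences are Cauchy, and any two minimizers coincide. No auxiliary problem, Orlicz norm, coercivity estimate or selection of subsequences is involved. The only tools are Jensen's inequality and the principal axis theorem.

The ingredients are classical. Averaging two ellipsoids to prove uniqueness goes back at least to Danzer, Laugwitz and Lenz \cite{DLL}. The mean used here appears in Weber and Schr\"ocker \cite[Section 3.2]{WS} and in \cite[Theorem 4.4]{ZX2}. The volume it saves is the determinant ratio behind the S-divergence (see Sra \cite{Sra}), and $\delta$ is, up to a factor $2$, Thompson's metric \cite{Thompson}. The simplification comes from keeping the size of this saving and using it as the parallelogram law is used in the nearest point theorem for Hilbert spaces.

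The main theorem is proved in Section 4, for all star bodies and all $\varphi\in\Phi$. In Sections 5 and 6, inequality \eqref{key} also replaces the compactness arguments of \cite{ZX2} for continuity and for the limit position, and it gives an explicit modulus of continuity. Sections 7 and 8 treat the characterization and the volume inequalities. No result of \cite{ZX2} is assumed.

\section{\bf Preliminaries}

\subsection{Notations}
We write $B$ for the Euclidean unit ball and $\omega_n$ for its volume. The class $\Sn$ of star bodies consists of the compact star-shaped sets $L$ whose radial function $\rho_L(x)=\max\{\lambda\ge0:\lambda x\in L\}$ is positive and continuous on $S^{n-1}$. Put $\|x\|_L=1/\rho_L(x)$. Since $V(L)=\frac1n\int\rho_L^n\,dS$, the measure $V_L^*$ is a probability measure, and it has full support. Integrals with no indicated domain are over $S^{n-1}$.

On $\Sn$ we use the ${\rm GL}(n)$-invariant metric
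\[\delta(K,L)=\max_{S^{n-1}}\Big|\log\frac{\rho_K}{\rho_L}\Big|=\min\{t\ge0:e^{-t}K\subseteq L\subseteq e^tK\}.\]
Convergence in $\delta$ is the same as uniform convergence of radial functions to a positive limit, and for convex bodies it implies Hausdorff convergence. Volume is continuous in $\delta$.

Each $\varphi\in\Phi$ is a homeomorphism of $[0,\infty)$. Convergence in $\Phi$ means uniform convergence on compact intervals.

\subsection{Ellipsoids}
Let $\En$ be the class of origin-symmetric ellipsoids, that is, of those $E$ for which $\|\cdot\|_E^2$ is a positive definite quadratic form. The space $(\En,\delta)$ is complete. Indeed, along a Cauchy sequence the functions $\log\|\cdot\|_{E_j}$ converge uniformly on $S^{n-1}$, so the quadratic forms $\|\cdot\|^2_{E_j}$ converge to a quadratic form that is positive on $S^{n-1}$.

\begin{lemma}\label{mid}
Suppose $E,F\in\En$. Then there is an $M\in\En$ with
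\[\|\cdot\|_M\le\frac{\|\cdot\|_E+\|\cdot\|_F}2\quad\text{and}\quad V(M)\cosh\frac{\delta(E,F)}2\le\sqrt{V(E)V(F)}.\]
\end{lemma}

\begin{proof}
The statement is ${\rm GL}(n)$-invariant. We may therefore assume that $\|x\|_E=|x|$ and $\|x\|_F=|Dx|$, with $D={\rm diag}(e^{t_1},\dots,e^{t_n})$. Then $\delta(E,F)=\max_i|t_i|$. Define $M$ by $\|x\|_M=\frac12|x+Dx|$. The first claim is the triangle inequality, and
\[\frac{\sqrt{V(E)V(F)}}{V(M)}=\prod_{i=1}^n\frac{1+e^{t_i}}{2e^{t_i/2}}=\prod_{i=1}^n\cosh\frac{t_i}2\ge\cosh\frac{\delta(E,F)}2.\qedhere\]
\end{proof}

\section{\bf Dual Orlicz mixed volumes}

\begin{definition}
For $K,L\in\Sn$ and $\varphi\in\Phi$, put
\[J(L)=J_{\varphi,K}(L)=\frac1{\varphi(1)}\int\varphi\big(\rho_K(u)\|u\|_L\big)\,dV_K^*(u).\]
An ellipsoid $E\in\En$ is \emph{admissible} for $(\varphi,K)$ if $J(E)\le1$.
\end{definition}

In the notation of \cite{ZX2}, $\varphi(1)V(K)J(L)$ is the dual Orlicz mixed volume $\tilde V_\varphi(K,L)$. Admissibility is exactly the constraint of Problem $\tilde S_\varphi$, and every $E\in\En$ containing $K$ is admissible.

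The functional $J$ is continuous in $\delta$, because $\varphi$ is uniformly continuous on bounded intervals. As $\varphi$ is increasing and convex, the ellipsoid $M$ of Lemma \ref{mid} satisfies
\begin{equation}\label{conv}
J(M)\le\tfrac12\big(J(E)+J(F)\big).
\end{equation}
We also need the dual Orlicz Minkowski inequality of \cite[Lemma 3.6]{ZX2}, so we include its proof.

\begin{lemma}\label{mink}
Suppose $K,L\in\Sn$ and $\varphi\in\Phi$. Then
\[\varphi(1)J(L)\ge\varphi\Big(\big(V(K)/V(L)\big)^{1/n}\Big).\]
In particular, $J(L)\le1$ implies $V(L)\ge V(K)$, with equality only if $L=K$.
\end{lemma}

\begin{proof}
Let $f=\rho_K/\rho_L$ and $a=\int f\,dV_K^*$. Jensen's inequality gives
\[\varphi(1)J(L)\ge\varphi(a)\quad\text{and}\quad\frac{V(L)}{V(K)}=\int f^{-n}\,dV_K^*\ge a^{-n}.\]
The second inequality is strict unless $f$ is constant. Both claims follow.
\end{proof}

\section{\bf Orlicz-Legendre ellipsoids}

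\begin{theorem}\label{main}
Suppose $K\in\Sn$ and $\varphi\in\Phi$. Then Problem $\tilde S_\varphi$ has a unique solution $E_0$. Moreover, every admissible $F$ satisfies
\begin{equation}\label{stab}
\cosh^2\frac{\delta(E_0,F)}2\le\frac{V(F)}{V(E_0)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $m$ be the infimum of the volumes of admissible ellipsoids. Large balls are admissible, so $m<\infty$, and $m\ge V(K)>0$ by Lemma \ref{mink}.

If $E$ and $F$ are admissible, then by \eqref{conv} so is the ellipsoid $M$ of Lemma \ref{mid}. Hence $V(M)\ge m$, which gives \eqref{key}:
\[m\cosh\frac{\delta(E,F)}2\le\sqrt{V(E)V(F)}.\]
A sequence of admissible ellipsoids with volumes tending to $m$ is therefore Cauchy. By the continuity of $J$ and $V$, its limit $E_0$ is admissible and has volume $m$. Taking $E=E_0$ above gives \eqref{stab}, so every admissible $F\ne E_0$ has larger volume.
\end{proof}

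\begin{definition}
The ellipsoid $E_0$ is denoted by $\LL_\varphi K$, and its dilate of volume $\omega_n$ by $\overline\LL_\varphi K$. For $\varphi(t)=t$ we write $\LL_1K$.
\end{definition}

This completes the proof of the main theorem. We next derive the linear covariance of $\LL_\varphi$ and solve the three auxiliary problems of \cite{ZX2}.

Polar coordinates give
\[J_{\varphi,K}(L)=\frac1{\varphi(1)V(K)}\int_K\varphi\Big(\frac{\|x\|_L}{\|x\|_K}\Big)\,dx.\]
Hence, for $T\in{\rm GL}(n)$,
\begin{equation}\label{cov}
J_{\varphi,TK}(TL)=J_{\varphi,K}(L)\quad\text{and}\quad\LL_\varphi(TK)=T\LL_\varphi K.
\end{equation}

Since $\varphi$ is convex and $\varphi(0)=0$, we have
\begin{equation}\label{dil}
J(\lambda L)\le J(L)/\lambda\quad\text{for }\lambda\ge1.
\end{equation}
Thus $\lambda\mapsto J(\lambda L)$ decreases strictly and continuously from $\infty$ to $0$ on $(0,\infty)$. The unique $\lambda$ with $J(\lambda L)=1$ is the Orlicz norm $O_\varphi(K,L)$ of \cite{ZX2}. Note that $J(\LL_\varphi K)=1$, since otherwise a smaller dilate would be admissible.

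\begin{corollary}\label{aux}
Suppose $K\in\Sn$ and $\varphi\in\Phi$. Let $E$ range over $\En$.

\noindent(1) There is a unique minimizer $\LL_\varphi^\diamond K$ of $J(E)$ subject to $V(E)\le\omega_n$. Its volume is $\omega_n$.

\noindent(2) $\overline\LL_\varphi K$ is the unique minimizer of $O_\varphi(K,E)$ subject to $V(E)\le\omega_n$.

\noindent(3) $\LL_\varphi K$ is the unique minimizer of $V(E)$ subject to $O_\varphi(K,E)\le1$.
\end{corollary}

\begin{proof}
(1) The infimum $c$ is positive by Lemma \ref{mink}. For $E,F$ of volume at most $\omega_n$, take $M$ from Lemma \ref{mid} and define $\lambda\ge1$ by $\lambda^n=\cosh(\delta(E,F)/2)$. Then $V(\lambda M)\le\omega_n$, so \eqref{dil} and \eqref{conv} give
\[\lambda c\le\lambda J(\lambda M)\le\tfrac12\big(J(E)+J(F)\big).\]
Again minimizing sequences are Cauchy, their limits are minimizers, and any two minimizers coincide. By \eqref{dil}, the minimizer has volume $\omega_n$.

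(2) Let $V(E)\le\omega_n$ and $\lambda=O_\varphi(K,E)$. Since $\lambda E$ is admissible,
\[\lambda^n\omega_n\ge V(\lambda E)\ge V(\LL_\varphi K).\]
Equality holds throughout exactly when $E=\overline\LL_\varphi K$.

(3) The condition $O_\varphi(K,E)\le1$ is equivalent to $J(E)\le1$.
\end{proof}

\section{\bf The continuity of Orlicz-Legendre ellipsoids}

\begin{lemma}\label{comp}
Suppose $E=\LL_\varphi K$, $E'=\LL_\psi K'$ and $\lambda\ge1$. If $\lambda E$ is admissible for $(\psi,K')$ and $\lambda E'$ is admissible for $(\varphi,K)$, then
\[\delta(E,E')\le\log\lambda+2\arcosh(\lambda^n).\]
\end{lemma}

\begin{proof}
The first assumption gives $V(E')\le\lambda^nV(E)$. The second, together with \eqref{stab}, then gives $\cosh^2(\delta(E,\lambda E')/2)\le\lambda^{2n}$. Finally, $\delta(\lambda E',E')=\log\lambda$.
\end{proof}

\begin{theorem}
Suppose $K_i\to K$ in $\Sn$ and $\varphi_j\to\varphi$ in $\Phi$. Then $\LL_{\varphi_j}K_i\to\LL_\varphi K$ as $i,j\to\infty$.
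\end{theorem}

\begin{proof}
A double limit can be tested along sequences of index pairs, so after relabeling it suffices to treat $j=i$. Put $K_0=K$ and $\varphi_0=\varphi$. For $i\ge0$, write $J_i=J_{\varphi_i,K_i}$ and $E_i=\LL_{\varphi_i}K_i$.

Choose $r,R>0$ with $rB\subseteq K_i\subseteq RB$ for all $i$. Then $RB$ is admissible for each $(\varphi_i,K_i)$, and $V(E_i)\ge V(rB)$ by Lemma \ref{mink}. So \eqref{stab} gives $\cosh^2(\delta(E_i,RB)/2)\le(R/r)^n$. Hence all the norms $\|\cdot\|_{E_i}$ are bounded on $S^{n-1}$ by one constant $C$.

Now $J_i(E)=\int g_i(u,\|u\|_E)\,dS(u)$, where
\[g_i(u,s)=\frac{\varphi_i(s\rho_{K_i}(u))\,\rho_{K_i}(u)^n}{n\varphi_i(1)V(K_i)},\]
and $g_i\to g_0$ uniformly on $S^{n-1}\times[0,C]$. Therefore
\[\varepsilon_i=\sup_{k\ge0}|J_i(E_k)-J_0(E_k)|\to0.\]
Both $J_i(E_0)$ and $J_0(E_i)$ are at most $1+\varepsilon_i$. By \eqref{dil}, Lemma \ref{comp} applies with $\lambda=1+\varepsilon_i$, and so $\delta(E_0,E_i)\to0$.
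\end{proof}

The same lemma gives a modulus of continuity of order $\sqrt\varepsilon$ as $\varepsilon\to0$, which depends on neither $K$ nor $\varphi$.

\begin{corollary}
Suppose $K,K'\in\Sn$, $\varphi\in\Phi$ and $\delta(K,K')\le\varepsilon$. Then
\[\delta(\LL_\varphi K,\LL_\varphi K')\le(2n+1)\varepsilon+2\arcosh\big(e^{n(2n+1)\varepsilon}\big).\]
\end{corollary}

\begin{proof}
We have $\rho_{K'}\le e^\varepsilon\rho_K$ and $V_{K'}^*\le e^{2n\varepsilon}V_K^*$. With $\lambda=e^{(2n+1)\varepsilon}$, it follows from \eqref{dil} that $J_{\varphi,K'}(\lambda E)\le J_{\varphi,K}(E)$ for all $E\in\En$. The same holds with $K$ and $K'$ exchanged. Apply Lemma \ref{comp}.
\end{proof}

\section{\bf A common limit position}

\begin{theorem}\label{limit}
Suppose $K\in\Sn$ and $\varphi\in\Phi$. Among the origin-symmetric ellipsoids containing $K$ there is a unique one of least volume, $\LL_\infty K$, and
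\[\lim_{p\to\infty}\LL_{\varphi^p}K=\LL_\infty K.\]
\end{theorem}

\begin{proof}
For $p\ge1$, let $\mathcal A_p$ be the closed set of ellipsoids admissible for $(\varphi^p,K)$, and let $E_p=\LL_{\varphi^p}K$. An ellipsoid $E$ lies in $\mathcal A_p$ exactly when the continuous function $\varphi(\rho_K/\rho_E)/\varphi(1)$ has norm at most $1$ in $L_p(V_K^*)$. These norms increase with $p$ to the maximum of the function. So the sets $\mathcal A_p$ decrease, and their intersection is $\mathcal A_\infty=\{E\in\En:K\subseteq E\}$.

Consequently $V(E_p)$ increases to a finite positive limit. For $q\ge p$ we have $E_q\in\mathcal A_p$, and \eqref{stab} gives
\[\cosh^2\frac{\delta(E_p,E_q)}2\le\frac{V(E_q)}{V(E_p)}.\]
Hence $E_p$ converges to some $E_\infty\in\En$. This limit lies in every $\mathcal A_p$, so it contains $K$. For $F\in\mathcal A_\infty$, letting $p\to\infty$ in \eqref{stab} gives $\cosh^2(\delta(E_\infty,F)/2)\le V(F)/V(E_\infty)$. Thus $E_\infty$ is the unique member of $\mathcal A_\infty$ of least volume.
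\end{proof}

For origin-symmetric $K$, the limit is the L\"owner ellipsoid of $K$.

\section{\bf A characterization of Orlicz-Legendre ellipsoids}

A nonzero finite measure $\mu$ on $S^{n-1}$, of total mass $|\mu|$, is \emph{isotropic} if $\int(u\cdot v)^2\,d\mu(u)=|\mu|/n$ for all $v\in S^{n-1}$. For $\varphi\in\Phi\cap C^1[0,\infty)$, put
\[d\mu_\varphi(K,\cdot)=\varphi'(\rho_K)\rho_K^{n+1}\,dS.\]
This density is positive, since $\varphi'(t)\ge\varphi(t)/t$ for $t>0$. The next proof is the usual variation and trace argument for extremal positions; compare Giannopoulos and Papadimitrakis \cite{GP}.

\begin{theorem}\label{iso}
Suppose $K\in\Sn$ and $\varphi\in\Phi\cap C^1[0,\infty)$. Then $\LL_\varphi^\diamond K=B$ if and only if $\mu=\mu_\varphi(K,\cdot)$ is isotropic.
\end{theorem}

\begin{proof}
The ellipsoids of volume $\omega_n$ are the sets $A^{-1}B$, with $A$ symmetric positive definite and $\det A=1$. Up to a positive constant factor, $J(A^{-1}B)$ equals
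\[G(A)=\int\varphi\big(\rho_K(u)|Au|\big)\rho_K(u)^n\,dS(u).\]

Suppose that the identity $I_n$ minimizes $G$. For $v\in S^{n-1}$, let $H=vv^t-I_n/n$. Then $\det e^{sH}=1$ for all real $s$, so
\[0=\frac d{ds}\Big|_{s=0}G(e^{sH})=\int u\cdot Hu\,d\mu=\int(u\cdot v)^2\,d\mu-\frac{|\mu|}n.\]

Conversely, suppose that $\mu$ is isotropic. The convexity of $\varphi$, the bound $|Au|\ge u\cdot Au$, and the arithmetic-geometric mean inequality give
\[G(A)-G(I_n)\ge\int(|Au|-1)\,d\mu\ge|\mu|\Big(\frac{{\rm tr}\,A}n-1\Big)\ge0.\qedhere\]
\end{proof}

\begin{theorem}
Suppose $K\in\Sn$, $\varphi\in\Phi\cap C^1[0,\infty)$ and $T\in{\rm SL}(n)$. Put $\lambda=O_\varphi(K,TB)$ and $K'=(\lambda T)^{-1}K$. Then the following are equivalent:

\noindent(1) $\LL_\varphi K=\lambda TB$;

\noindent(2) $\overline\LL_\varphi K=TB$;

\noindent(3) $\LL^\diamond_\varphi K'=B$;

\noindent(4) $\mu_\varphi(K',\cdot)$ is isotropic.
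\end{theorem}

\begin{proof}
Since $J_{\varphi,K}(\LL_\varphi K)=1$, assertions (1) and (2) are equivalent. By \eqref{cov}, we have $J_{\varphi,K'}(B)=1$, and (1) means that $\LL_\varphi K'=B$. So (1) and (3) both say that $J_{\varphi,K'}(E)>1$ for all $E\in\En\setminus\{B\}$ with $V(E)\le\omega_n$. Theorem \ref{iso} shows that (3) and (4) are equivalent.
\end{proof}

\section{\bf Volume ratio inequalities}

\begin{theorem}
Suppose $K\in\Sn$, $\varphi\in\Phi$ and $1\le p<q<\infty$. Then
\[V(K)\le V(\LL_1K)\le V(\LL_\varphi K)\le V(\LL_{\varphi^p}K)\le V(\LL_{\varphi^q}K)\le V(\LL_\infty K).\]
Moreover, $V(\LL_\varphi K)=V(K)$ if and only if $K\in\En$.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{mink}. By Jensen's inequality, an ellipsoid admissible for $\varphi$ is admissible for the function $t\mapsto t$, which gives the second. The others follow from the inclusions $\mathcal A_1\supseteq\mathcal A_p\supseteq\mathcal A_q\supseteq\mathcal A_\infty$ in the proof of Theorem \ref{limit}.

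If $V(\LL_\varphi K)=V(K)$, then $K=\LL_\varphi K$ by Lemma \ref{mink}. Conversely, if $K\in\En$, then $K$ is admissible, so $V(\LL_\varphi K)\le V(K)$.
\end{proof}

For origin-symmetric convex bodies, Barthe's outer volume ratio inequality \cite{Barthe} states that $V(K)/V(\LL_\infty K)\ge2^n/(n!\,\omega_n)$. As observed in \cite{ZX2}, the same lower bound then holds for $V(K)/V(\LL_\varphi K)$.

\end{document}
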